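\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Sharp Hardy-Adams inequalities on convex domains]{Sharp Hardy-Adams inequalities with optimal growth on hyperbolic spaces and on all convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp Hardy-Adams inequalities on every convex domain $\Omega\subsetneq\R^n$, $n\ge2$, with constants independent of the domain. In dimension four, with $d=\operatorname{dist}(\cdot,\partial\Omega)$, we show that
\[
\int_\Omega|\Delta u|^2dx-\frac14\int_\Omega\frac{|\nabla u|^2}{d^2}dx\le1
\quad\Longrightarrow\quad
\int_\Omega\frac{e^{32\pi^2u^2}-1}{\ln^2(e+1/|u|)}\,\frac{dx}{d^4}\le C
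\]
for $u\in C_0^\infty(\Omega)$. The case of a half-space already improves the inequality of Lu and Yang on hyperbolic space. In every dimension we characterize the nondecreasing integrands for which such an inequality holds. We do the same for the $n$-Dirichlet integral, and thereby prove the higher dimensional Wang-Ye conjecture proposed by V. H. Nguyen.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims: to extend the sharp Hardy-Adams inequalities from hyperbolic space to arbitrary convex domains, and to find exactly which nonlinearities they allow.

We start from the classical results. Let $\Omega\subset\R^n$ be bounded, and put
\[
n'=\frac n{n-1},\qquad \beta_n=n|\Sp|^{\frac1{n-1}},\qquad \beta_0=\frac{n(2\pi)^n}{|\Sp|}.
\]
By the theorem of Trudinger \cite{tr} and Moser \cite{mo}, $\int_\Omega\exp(\beta_n|u|^{n'})dx\le C|\Omega|$ for $u\in C_0^\infty(\Omega)$ with $\|\nabla u\|_n\le1$. By the theorem of Adams \cite{ad} (see \cite{ma} for fractional orders), $\int_\Omega\exp(\beta_0u^2)dx\le C|\Omega|$ if $\|(-\Delta)^{n/4}u\|_2\le1$. Both exponents are sharp, and $\beta_0=32\pi^2$ when $n=4$.

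Wang and Ye \cite{wy} found that on the unit disc Moser's exponent survives the subtraction of the sharp Hardy term. They conjectured the same for convex planar domains, and Lu and Yang proved this by conformal mapping. Here and below $d(x)=\operatorname{dist}(x,\partial\Omega)$.

\begin{theorem}[\cite{ly1}]\label{planar}
If $\Omega\subset\R^2$ is bounded and convex, then $\int_\Omega e^{4\pi u^2}dx$ is bounded on the set of $u\in C_0^\infty(\Omega)$ with $\int_\Omega|\nabla u|^2dx-\frac14\int_\Omega u^2d^{-2}dx\le1$.
\end{theorem}

The first result of higher order is also due to Lu and Yang. It concerns the hyperbolic space $\mathbb H^4$, with Laplace-Beltrami operator $\Delta_{\mathbb H}$ and volume element $dV$.

\begin{theorem}[\cite{ly2}]\label{source}
For each $\alpha>0$, the integral $\int_{\mathbb H^4}(e^{32\pi^2u^2}-1-32\pi^2u^2)dV$ is bounded on the set of $u\in C_0^\infty(\mathbb H^4)$ with
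\begin{equation}\label{alpha}
\int_{\mathbb H^4}(-\Delta_{\mathbb H}-9/4)(-\Delta_{\mathbb H}+\alpha)u\cdot u\,dV\le1.
\end{equation}
\end{theorem}

Li, Lu and Yang extended Theorem \ref{source} to even dimensions \cite{lly1}, and then to all dimensions and fractional orders \cite{lly2}. Other symmetric spaces are treated in \cite{bh,fly,ly3}. These works rest on Fourier analysis on symmetric spaces, and the Euclidean inequalities that they give live on balls and half-spaces. For the $n$-Dirichlet integral, the inequality of Wang and Ye was extended to the ball of $\R^n$ by Nguyen \cite{ng} and by Liang, Lu, Wang and Yang \cite{llwy}. Further radial potentials were recently subtracted on the ball in \cite{dgll}. Nguyen \cite{ng} conjectured that Theorem \ref{planar}, with a singular weight, holds for convex domains in all dimensions. To our knowledge, neither this conjecture nor its higher order counterpart has been settled for any $n\ge3$. In these dimensions there is no Riemann mapping theorem to reduce the problem to the ball.

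\medskip

We now fix the notation. Throughout, $n\ge2$, $\Omega\subsetneq\R^n$ is a nonempty open convex set, and functions are real valued. No boundedness or smoothness of $\Omega$ is assumed. We put
\[
dV=d(x)^{-n}dx.
\]
On the half-space $\R^n_+$ this is the hyperbolic volume. Let
\[
[u]_s=\|(-\Delta)^{s/2}u\|_{L^2(\R^n)},\qquad H_\sigma=\frac{\Gamma(\sigma+1/2)^2}{\pi},
\]
and $|D^ku|^2=\sum_{i_1,\dots,i_k}|\partial_{i_1}\cdots\partial_{i_k}u|^2$. For integers $0\le k<s$ define
\[
Q_{s,k}(u)=[u]_s^2-H_{s-k}\int_\Omega\frac{|D^ku|^2}{d^{2(s-k)}}dx,\qquad Q_k=Q_{n/2,k}.
\]
For integer $\sigma$, $H_\sigma$ is Owen's sharp Hardy-Rellich constant \cite{ow}. In particular $H_1=1/4$ and $H_2=9/16$.

In dimension four our result reads as follows.

\begin{theorem}\label{four}
There is an absolute constant $C$ such that, for every convex domain $\Omega\subsetneq\R^4$ and every $u\in C_0^\infty(\Omega)$ with
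\[
\int_\Omega|\Delta u|^2dx-\frac14\int_\Omega\frac{|\nabla u|^2}{d^2}dx\le1
\quad\text{or}\quad
\int_\Omega|\Delta u|^2dx-\frac9{16}\int_\Omega\frac{u^2}{d^4}dx\le1,
\]
we have
\[
\int_\Omega\frac{e^{32\pi^2u^2}-1}{\ln^2(e+1/|u|)}\,dV\le C.
\]
On no such domain can $1/4$, $9/16$ or $32\pi^2$ be increased, or the power of the logarithm be decreased.
\end{theorem}

For $\Omega=\R^4_+$ the first constraint is \eqref{alpha} with $\alpha=0$, which follows from \eqref{alpha} for any $\alpha>0$. So this one domain gives Theorem \ref{source}, with an integrand of order $u^2/\ln^2|u|$ in place of $u^4$ for small $u$. Theorem \ref{four} is a case of the following characterization, which is our main result.

\begin{theorem}\label{main}
Let $0\le k<n/2$ be an integer and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing. Then
\[
\sup\Big\{\int_\Omega\Phi(|u|)\,dV:\ u\in C_0^\infty(\Omega),\ Q_k(u)\le1\Big\}<\infty
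\]
if and only if
\begin{equation}\label{cond}
\limsup_{t\to0^+}\ \ln\frac1t\int_0^t\frac{\Phi(r)}{r^3}dr<\infty
\quad\text{and}\quad
\limsup_{t\to\infty}\ e^{-\beta_0t^2}\Phi(t)<\infty.
\end{equation}
In that case the supremum is at most a constant depending only on $n$ and $\Phi$. If $H_{n/2-k}$ is replaced by a larger number, then $Q_k$ takes negative values.
\end{theorem}

A characterization of this kind was first given by Ibrahim, Masmoudi and Nakanishi \cite{imn}, for the Trudinger-Moser inequality on $\R^2$ without Hardy term. The conditions there are different. For the operators of Theorem \ref{source} we obtain the following.

\begin{theorem}\label{hyp}
Let $\alpha>-9/4$ and let $\Phi$ be as in Theorem \ref{main}. Then $\int_{\mathbb H^4}\Phi(|u|)dV$ is bounded on the set of $u\in C_0^\infty(\mathbb H^4)$ satisfying \eqref{alpha} if and only if \eqref{cond} holds with $\beta_0=32\pi^2$.
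\end{theorem}

For the integrand of Theorem \ref{source} this range of $\alpha$ is covered by \cite{lly2}. What is new in Theorem \ref{hyp} is the optimal class of integrands.

The method also applies to the functional
\[
J(u)=\int_\Omega|\nabla u|^ndx-\Big(\frac{n-1}n\Big)^n\int_\Omega\frac{|u|^n}{d^n}dx
\]
on the space $\mathrm{Lip}_c(\Omega)$ of compactly supported Lipschitz functions.

\begin{theorem}\label{first}
Let $\Phi$ be as in Theorem \ref{main}. Then $\int_\Omega\Phi(|u|)dV$ is bounded on $\{u\in\mathrm{Lip}_c(\Omega):J(u)\le1\}$ if and only if
\begin{equation}\label{condn}
\limsup_{t\to0^+}\ \ln\frac1t\int_0^t\frac{\Phi(r)}{r^{n+1}}dr<\infty
\quad\text{and}\quad
\limsup_{t\to\infty}\ e^{-\beta_nt^{n'}}\Phi(t)<\infty.
\end{equation}
The bound depends only on $n$ and $\Phi$.
\end{theorem}

Finally, we return to Lebesgue measure. The second inequality below is the one conjectured in \cite{ng}.

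\begin{theorem}\label{bounded}
There is $C_n$ such that, for every bounded convex domain $\Omega\subset\R^n$, $x_0\in\R^n$, $0<\theta\le1$ and $u\in C_0^\infty(\Omega)$,
\begin{align*}
\int_\Omega\frac{e^{\theta\beta_0u^2}}{|x-x_0|^{n(1-\theta)}}dx&\le\frac{C_n}\theta|\Omega|^\theta&&\text{if } Q_k(u)\le1\text{ for some }0\le k<n/2,\\
\int_\Omega\frac{e^{\theta\beta_n|u|^{n'}}}{|x-x_0|^{n(1-\theta)}}dx&\le\frac{C_n}\theta|\Omega|^\theta&&\text{if } J(u)\le1.
\end{align*}
\end{theorem}

The proofs begin by averaging a one-dimensional inequality over lines. This idea is due to Davies \cite{da}. It was used by Owen \cite{ow} for higher orders, by Loss and Sloane \cite{ls} together with M\"obius invariance for fractional orders, and by Frank and Loss \cite{fl} for the first order Hardy-Sobolev-Maz'ya inequality. We use it to bound all our functionals below by a single first order energy. This energy has a potential term wherever $\Omega$ fails to look like a half-space, and that term makes the estimates uniform in $\Omega$. The sharp exponent is lost in this step, and we recover it afterwards by a parametrix.

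Section 2 collects facts on convex domains and fractional derivatives. Section 3 estimates the Hardy remainder and the Green function. Section 4 turns these estimates into bounds for rearrangements. The theorems are proved in Section 5.

\section{Preliminaries on convex domains and fractional derivatives}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the domain and of the functions involved, and $a\approx b$ if $a\lesssim b\lesssim a$.

The function $d$ is concave and $1$-Lipschitz on $\Omega$. If $z\in\partial\Omega$ is nearest to $x$ and $e=(x-z)/d(x)$, then
\begin{equation}\label{support}
\Omega\subset\{y:(y-z)\cdot e>0\}.
\end{equation}
Where $d$ is differentiable, hence almost everywhere, $e$ equals $\nu(x):=\nabla d(x)$. Concavity gives
\begin{equation}\label{superh}
\int_\Omega\nabla d\cdot\nabla f\,dx\ge0,\qquad 0\le f\in\mathrm{Lip}_c(\Omega).
\end{equation}
The convex set $\{d>t\}\cap B(y,r)$ has surface area at most $|\Sp|r^{n-1}$. So by the coarea formula,
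\begin{equation}\label{layer}
|\{x\in\Omega\cap B(y,r):d(x)<t\}|\le|\Sp|\,t\,r^{n-1}.
\end{equation}

Rearrangements are taken with respect to $V$. Thus $f^*(t)=\inf\{\lambda>0:V(|f|>\lambda)\le t\}$ and $f^{**}(t)=t^{-1}\int_0^tf^*$. We use Hardy's inequality $\|f^{**}\|_2\le2\|f\|_{L^2(dV)}$, and the Hardy-Littlewood inequality in the form
\begin{equation}\label{HL}
\int|f|g\,dV\le at f^{**}(t)\qquad\text{if }0\le g\le a,\quad\int g\,dV\le at.
\end{equation}

Next let $I=(0,\ell)$ with $0<\ell\le\infty$, and put
\[
F(t)=\frac1t+\frac1{\ell-t},\qquad\rho(t)=\min(t,\ell-t).
\]
A primitive $\tau$ of $F$ maps $I$ onto $\R$. We write $[\varphi]_\sigma$ for the one-dimensional seminorm as well.

\begin{lemma}\label{mellin}
Let $\sigma\ge0$, $\varphi\in C_0^\infty(I)$ and $g(\tau(t))=F(t)^{\sigma-1/2}\varphi(t)$. Then
\[
[\varphi]_\sigma^2=\frac1{2\pi}\int_\R M_\sigma(\xi)|\widehat g(\xi)|^2d\xi,\qquad
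M_\sigma(\xi)=\Big|\frac{\Gamma(\sigma+1/2+i\xi)}{\Gamma(1/2+i\xi)}\Big|^2.
\]
\end{lemma}

\begin{proof}
If $\ell=\infty$, take $\tau=\ln t$, so that $\varphi(t)=\frac1{2\pi}\int\widehat g(\xi)t^{\sigma-1/2+i\xi}d\xi$. The Riemann-Liouville derivative of $\varphi$ of order $\sigma$ vanishes for $t<0$, and its $L^2$ norm is $[\varphi]_\sigma$. This derivative sends $t^z$ to $\frac{\Gamma(z+1)}{\Gamma(z+1-\sigma)}t^{z-\sigma}$. Plancherel's theorem in $\tau$ gives the formula.

If $\ell<\infty$, put $t=\ell y/(1+y)$, $j(y)=dt/dy$ and $\varphi_\sigma(y)=j(y)^{1/2-\sigma}\varphi(t)$. Since $yj(y)=1/F$, it suffices to show that $[\varphi]_\sigma^2=[\varphi_\sigma]_\sigma^2$. For $-1/2<\sigma<0$ we have
\[
[\varphi]_\sigma^2=c_\sigma\iint\varphi(t)\varphi(t')|t-t'|^{-1-2\sigma}dt\,dt',
\]
and the equality follows from $|t-t'|^2=j(y)j(y')|y-y'|^2$. Write each side in the form $\frac1{2\pi}\int|\xi|^{2\sigma}\widehat f(\xi)\widehat f(-\xi)d\xi$. Both are then holomorphic in $\operatorname{Re}\sigma>-1/2$, so the equality persists for $\sigma\ge0$.
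\end{proof}

We have $M_\sigma(0)=H_\sigma$, $M_0=1$, $M_{1/2}=\xi\coth\pi\xi\ge1/\pi$ and $M_{\sigma+1}=((\sigma+\frac12)^2+\xi^2)M_\sigma$. Hence $M_\sigma\ge H_\sigma+H_{\sigma-1}\xi^2$ for $\sigma=1,\frac32,2,\dots$. For these $\sigma$,
\begin{equation}\label{one}
[\varphi]_\sigma^2\ge H_\sigma\int_IF^{2\sigma}\varphi^2dt
+H_{\sigma-1}\int_IF^{2\sigma-2}\Big|\varphi'+\big(\sigma-\tfrac12\big)\frac{F'}F\varphi\Big|^2dt.
\end{equation}
For $\sigma=1/2$, the double integral formula for the seminorm gives
\begin{equation}\label{half}
[\varphi]_{1/2}^2=H_{1/2}\int_IF\varphi^2dt+\frac1{2\pi}\iint_{I\times I}\frac{|\varphi(t)-\varphi(t')|^2}{|t-t'|^2}dt\,dt'.
\end{equation}

\section{Estimates for the Hardy remainder and the Green function}

In the next two lemmas $\sigma\in\{\frac12,1,\frac32,\dots\}$, $k\ge0$ is an integer, and $s=\sigma+k\ge1$. Let $b$ be a measurable function on $I$ with
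\begin{equation}\label{b}
-\frac1{\ell-t}\le b(t)\le\frac1t,
\end{equation}
so that $|b|\le1/\rho\le F\le2/\rho$. Put
\[
\mathcal R(\varphi)=[\varphi]_\sigma^2-H_\sigma\int_I|b|^{2\sigma}\varphi^2dt.
\]
By \eqref{one} and \eqref{half}, this quadratic form is nonnegative on $C_0^\infty(I)$.

\begin{lemma}\label{line}
For $f\in C_0^\infty(I)$, with a constant depending only on $\sigma$ and $k$,
\[
\int_I\Big(\rho^{2-2s}\big|f'-(s-\tfrac12)bf\big|^2+\rho^{1-2s}(F-|b|)f^2\Big)dt\lesssim\mathcal R(f^{(k)}).
\]
\end{lemma}

\begin{proof}
Write $\varphi=f^{(k)}$, $\mathcal R=\mathcal R(\varphi)$ and $\kappa=\rho(F-|b|)\in[0,2]$. For $0\le j\le k$ put
\[
g_j=\rho^{j+1/2-s}f^{(j)},\qquad\dot g_j=\rho g_j'.
\]
By the symmetry $t\mapsto\ell-t$, $b\mapsto-b$, it is enough to estimate the integral over $(0,\ell/2)$, where $\rho=t$. Let $\|\cdot\|$ be the norm of $L^2((0,\ell/2),dt/t)$.

Since $F^{2\sigma}-|b|^{2\sigma}\ge F^{2\sigma-1}(F-|b|)\ge\kappa\rho^{-2\sigma}$, we have $\|\sqrt\kappa g_k\|^2\lesssim\mathcal R$. Moreover $\mathcal R$ dominates the last term of \eqref{one} or \eqref{half}.

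If $\sigma\ge1$, we use $|F'/F+1/t|=F-1/t\le\kappa/t$ in \eqref{one} and obtain $\|\dot g_k\|^2\lesssim\mathcal R$. If $\sigma=1/2$, then $k\ge1$ and
\[
\dot g_{k-1}(t)=\frac1t\int_0^t(\varphi(t)-\varphi(t'))dt'.
\]
So \eqref{half} and the Cauchy-Schwarz inequality give $\|\dot g_{k-1}\|^2\lesssim\mathcal R$.

For $j<k$ we have
\begin{equation}\label{rec}
g_{j+1}=\dot g_j+c_jg_j,\qquad c_j=s-j-\tfrac12\ge1.
\end{equation}
Differentiate this, multiply by $\dot g_j$ and integrate over $(0,\ell/2)$. The boundary term is nonnegative, so $c_j\|\dot g_j\|^2\le\|\dot g_{j+1}\|\|\dot g_j\|$. Hence $\|\dot g_j\|^2\lesssim\mathcal R$ for $0\le j\le\max(k-1,0)$. By \eqref{rec} also $|g_j|\le|g_{j+1}|+|\dot g_j|$. We conclude that
\[
\|\dot g_0\|^2+\|\sqrt\kappa g_0\|^2\lesssim\mathcal R.
\]
Finally, $0\le1/t-b\le2(F-|b|)$ on $(0,\ell/2)$. This is clear if $b\ge0$, and if $b<0$ then $F-|b|\ge1/t\ge|b|$. Therefore
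\[
t^{3/2-s}\big|f'-(s-\tfrac12)bf\big|\le|\dot g_0|+2s\kappa|g_0|,
\]
and the lemma follows.
\end{proof}

Let $\Sigma$ be the set of points $y\in\Omega$ at which $d$ is differentiable and for which there is a half-space $\{x:(x-z)\cdot e>0\}\supset\Omega$, $|e|=1$, with
\[
(y-z)\cdot e\le3d(y),\qquad e\cdot\nu(y)\le\tfrac34.
\]
It is relatively closed in the set of points of differentiability, hence measurable. Define
\[
\E(v)=\int_\Omega d\,|\nabla v|^2dx+\int_\Sigma\frac{v^2}{d}dx.
\]

\begin{lemma}\label{remainder}
For $u\in C_0^\infty(\Omega)$ we have $\E(d^{1/2-s}u)\lesssim Q_{s,k}(u)$.
\end{lemma}

\begin{proof}
Normalize the invariant measure $\mu$ on $\Sp$ so that $\int|\omega\cdot\xi|^{2\sigma}d\mu(\omega)=|\xi|^{2\sigma}$. On a line $L=y+\R\omega$ put $b=\omega\cdot\nu/d$, and let $\mathcal R_L$ be the corresponding form on $L\cap\Omega$. By \eqref{support}, condition \eqref{b} holds a.e.\ on almost every line, after a translation and possibly a reflection. If $L\subset\Omega$, then $b=0$. In all cases $\mathcal R_L\ge0$. By the theorems of Plancherel and Fubini,
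\[
Q_{s,k}(u)=\int_{\Sp}\int_{\omega^\perp}\sum_{i_1,\dots,i_k}\mathcal R_{y+\R\omega}(\partial_{i_1}\cdots\partial_{i_k}u)\,dy\,d\mu(\omega).
\]
For a fixed line the sum does not depend on the orthonormal basis. Choose a basis containing $\omega$ and keep only the term $\mathcal R_L(\partial_\omega^ku)$. Put $v=d^{1/2-s}u$. Then Lemma \ref{line} gives
\begin{equation}\label{avg}
Q_{s,k}(u)\gtrsim\int_\Omega\int_{\Sp}d^{2s-1}\Big(\rho^{2-2s}|\omega\cdot\nabla v|^2+\rho^{1-2s}(F-|b|)v^2\Big)d\mu\,dx.
\end{equation}
Here $\rho$ and $F$ refer to the line through $x$ with direction $\omega$. Lines contained in $\Omega$ have $\omega\cdot\nu(x)=0$, so they form a null set.

Since $1/\rho\ge|\omega\cdot\nu|/d$ and $s\ge1$, the $\mu$-integral of the first term is $\gtrsim d\,|\nabla v|^2$. Now let $x\in\Sigma$, with $e$ as in the definition, and put $\omega_0=(\nu-e)/|\nu-e|$. Then $\omega_0\cdot\nu=-\omega_0\cdot e\ge8^{-1/2}$. So on the cap $|\omega-\omega_0|<1/10$ we have $\omega\cdot\nu\ge1/4$ and $\omega\cdot e\le-1/4$. Let $a_\pm$ be the distances from $x$ to $\partial\Omega$ in the directions $\pm\omega$. On the cap, $\rho\le a_-\le4d$ and $F-|b|\ge1/a_+\ge1/(12d)$. Hence the $\mu$-integral of the second term in \eqref{avg} is $\gtrsim v^2/d$.
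\end{proof}

The energy $\E$ controls $v$ through a potential. For $v\in\mathrm{Lip}_c(\Omega)$ set
\begin{equation}\label{Uh}
U=d^{\frac{n-1}2}v,\qquad h=d^{\frac{n+1}2}\Big(|\nabla v|+\mathbf 1_\Sigma\frac{|v|}d\Big).
\end{equation}
Then $\|h\|_{L^2(dV)}^2\le2\E(v)$.

\begin{lemma}\label{potential}
We have $|U(x)|\lesssim\int_\Omega K(x,y)h(y)dV(y)$, where
\[
K(x,y)=\frac{(d(x)d(y))^{\frac{n-1}2}}{|x-y|^{n-1}}\mathbf 1_{\{|x-y|\le3d(y)\}}.
\]
\end{lemma}

\begin{proof}
Put the origin at a boundary point nearest to $x$, so that $x=d(x)e$. Consider the set of $t\ge d(x)$ with $B(te,t/2)\subset\Omega$. If this set is bounded, let $R$ be its maximum; then $d(Re)=R/2$. Otherwise choose $R$ in it so large that $v=0$ on $B(Re,R/8)$. In both cases let $B=B(Re,R/8)$.

For $y\in B$ we have $|x-y|\le9R/8\le3d(y)$. By concavity of $d$, the inequality $|x-y|\le3d(y)$ holds on the convex hull $D$ of $B\cup\{x\}$. Integration along segments, as in \cite[Lemma 7.16]{gt}, gives
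\[
|v(x)|\lesssim\int_D\frac{|\nabla v(y)|}{|x-y|^{n-1}}dy+R^{-n}\int_B|v|\,dy.
\]
In the unbounded case the last term is zero. In the bounded case, almost every $y\in B$ lies in $\Sigma$. Indeed $y\cdot e\le9R/8\le3d(y)$. Also \eqref{support} at $y$, applied to $0\in\overline\Omega$, gives $y\cdot\nu(y)\le d(y)\le5R/8$, and hence $e\cdot\nu(y)\le3/4$. Since $d(y)|x-y|^{n-1}\lesssim R^n$ on $B$, in both cases
\[
|v(x)|\lesssim\int_D\Big(|\nabla v|+\mathbf 1_\Sigma\frac{|v|}d\Big)\frac{dy}{|x-y|^{n-1}}.\qedhere
\]
\end{proof}

Put $N=2^{n-1}$ and split $K=\sum_{j\ge0}K_j$. Here $K_0$ is the part where $|x-y|\le d(x)$, and for $j\ge1$, $K_j$ is the part where $2^{j-1}d(x)<|x-y|\le2^jd(x)$. On the support of $K_0$ we have $d(x)\approx d(y)$. So for $1\le r<n'$ the norm of $K_0$ in $L^r(dV)$, in either variable, is bounded.

On the support of $K_j$, $j\ge1$, we have $d(y)\approx|x-y|\approx2^jd(x)$. The sections of this support have $V$-measure $\lesssim1$ for fixed $x$ and, by \eqref{layer}, $\lesssim N^j$ for fixed $y$. Thus
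\begin{equation}\label{Kj}
\begin{gathered}
K_j\lesssim N^{-j/2}\quad(j\ge1),\\
\int K_j\,dV(y)\lesssim N^{-j/2},\qquad\int K_j\,dV(x)\lesssim N^{j/2}\quad(j\ge0).
\end{gathered}
\end{equation}

Let $p=2n/(n-1)$ and $B_x=B(x,d(x)/2)$. For an integer $0\le k<n/2$ put
\[
\mathcal N(u)=\|u\|_{L^p(dV)}+\sup_{x\in\Omega}\|d^kD^ku\|_{L^2(B_x,dV)}.
\]

\begin{lemma}\label{Lp}
With the notation \eqref{Uh}, $\|U\|_{L^p(dV)}^2\lesssim\E(v)$. Moreover $\mathcal N(u)^2\lesssim Q_k(u)$ for $u\in C_0^\infty(\Omega)$.
\end{lemma}

\begin{proof}
The operator with kernel $K_0$ maps $L^2$ to $L^p$, by Young's inequality with $r=2n/(2n-1)$. For $j\ge1$, by \eqref{Kj} and Schur's test, $K_j$ has norm $\lesssim1$ on $L^2$. It has norm $\lesssim N^{-j/2}$ from $L^2$ to $L^\infty$. So its norm from $L^2$ to $L^p$ is $\lesssim N^{-j(1/2-1/p)}$. Summing over $j$ proves the first assertion.

With Lemma \ref{remainder} for $s=n/2$, this gives $\|u\|_{L^p(dV)}^2\lesssim Q_k(u)$. As $V(B_x)\lesssim1$, the case $k=0$ is complete. If $k\ge1$, let $\sigma=n/2-k$. Then $Q_k(u)=\sum_\varphi Q_{\sigma+1,1}(\varphi)$, where $\varphi$ runs over the components of $D^{k-1}u$. For $v=d^{-\sigma-1/2}\varphi$ we have
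\[
d^k|\nabla\varphi|\lesssim d^{\frac{n+1}2}|\nabla v|+d^{\frac{n-1}2}|v|.
\]
The squared norm of the right side in $L^2(B_x,dV)$ is $\lesssim\E(v)\lesssim Q_{\sigma+1,1}(\varphi)$.
\end{proof}

We turn to the Green function. To cover Theorem \ref{hyp} as well, we consider any form
\begin{equation}\label{Q}
Q(u)=[u]_{n/2}^2-\lambda_0\int_\Omega u^2dV-\lambda_1\int_\Omega d^{2k}|D^ku|^2dV
\quad\text{with}\quad Q\ge c_0Q_k.
\end{equation}
Here $\lambda_0,\lambda_1\in\R$ and $c_0>0$, and constants may depend on these three numbers. The main case is $Q=Q_k$.

Let $\gamma=n/\beta_0$, so that $\gamma\ln(1/|x|)$ is the fundamental solution of $(-\Delta)^{n/2}$. Fix $\chi\in C_0^\infty(B(0,1/4))$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put $w=\gamma\chi\ln(1/|x|)$. Then
\begin{equation}\label{param}
(-\Delta)^{n/2}w=\delta_0+r,\qquad|r(x)|\lesssim(1+|x|)^{-2n}.
\end{equation}
For even $n$ this is clear, with $r\in C_0^\infty$. For odd $n$, $(-\Delta)^{(n-1)/2}w$ differs from the fundamental solution $c|x|^{1-n}$ of $(-\Delta)^{1/2}$ by a function lying in every $H^m(\R^n)$, so $r$ is bounded. For $|x|>1$ it equals $c'\int w(y)|x-y|^{-2n}dy$. For $y\in\Omega$ set
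\[
w_y(x)=w\Big(\frac{x-y}{d(y)}\Big).
\]
The next lemma says, in dual form, that the Green function of $Q$ is bounded by $w_y(x)+C$ on all of $\Omega\times\Omega$.

\begin{lemma}\label{green}
If $u\in C_0^\infty(\Omega)$ and $f$ is bounded and measurable with compact support in $\Omega$, then
\[
\Big(\int uf\,dV\Big)^2\le Q(u)\iint(w_y(x)+C)|f(x)||f(y)|\,dV(x)dV(y).
\]
\end{lemma}

\begin{proof}
Let $\eta_\varepsilon\ge0$ be a radial mollifier supported in $B(0,\varepsilon)$, where $4\varepsilon<\min_{\operatorname{supp}f}d$. For $x\in\operatorname{supp}f$ put $w_x^\varepsilon=w_x*\eta_\varepsilon\in C_0^\infty(B_x)$. Since $k<n/2$, we have $D^kw\in L^2$, and scaling gives $\mathcal N(w_x^\varepsilon)\lesssim1$. For $\varphi\in C_0^\infty(\Omega)$ define
\[
\Lambda_x(\varphi)=Q(w_x^\varepsilon,\varphi)-(\varphi*\eta_\varepsilon)(x).
\]
By \eqref{param},
\[
\Lambda_x(\varphi)=\int r_x^\varepsilon\varphi\,dz-\int_{B_x}\big(\lambda_0w_x^\varepsilon\varphi+\lambda_1d^{2k}D^kw_x^\varepsilon\cdot D^k\varphi\big)dV,
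\]
where $|r_x^\varepsilon(z)|\lesssim d(x)^n(d(x)+|z-x|)^{-2n}$. Since $d(z)\le d(x)+|z-x|$, the function $d^nr_x^\varepsilon$ is bounded in both $L^1(dV)$ and $L^\infty$. H\"older's inequality and Lemma \ref{Lp} yield
\begin{equation}\label{Lam}
|\Lambda_x(\varphi)|\lesssim\mathcal N(\varphi)\lesssim Q(\varphi)^{1/2}.
\end{equation}

In the completion of $C_0^\infty(\Omega)$ under $Q^{1/2}$, the functional $\Lambda_x$ is therefore represented by an element $Z_x$ with $Q(Z_x)\lesssim1$. Put $G_x=w_x^\varepsilon-Z_x$. Then $Q(G_x,\varphi)=(\varphi*\eta_\varepsilon)(x)$, and
\begin{align*}
Q(G_x,G_y)&=Q(G_x,w_y^\varepsilon)-\Lambda_y(w_x^\varepsilon)+Q(Z_x,Z_y)\\
&=(w_y*\eta_\varepsilon*\eta_\varepsilon)(x)+O(1).
\end{align*}
Here the middle term is bounded by the first inequality in \eqref{Lam}. For finite sums, the Cauchy-Schwarz inequality now gives
\[
\Big(\sum_ic_i(u*\eta_\varepsilon)(x_i)\Big)^2\le Q(u)\sum_{i,j}|c_i||c_j|\big((w_{x_j}*\eta_\varepsilon*\eta_\varepsilon)(x_i)+C\big).
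\]
The functions of $x_i,x_j$ that appear here are continuous, so we may pass from sums to integrals against $f\,dV$. Finally let $\varepsilon\to0$, and use that $w_y*\eta_\varepsilon*\eta_\varepsilon\to w_y$ in $L^1$, uniformly for $y\in\operatorname{supp}f$.
\end{proof}

The functional $J$ is controlled by the same energy.

\begin{lemma}\label{JE}
If $u\in\mathrm{Lip}_c(\Omega)$ and $v=d^{-\frac{n-1}2}|u|^{n/2}$, then $\E(v)\lesssim J(u)$.
\end{lemma}

\begin{proof}
By convexity, $a^n-b^n\ge\frac n2b^{n-2}(a^2-b^2)$ for $a,b\ge0$. Take $a=|\nabla u|$ and $b=\frac{n-1}n|u|/d$, and write $U=|u|^{n/2}$. With a constant $c=c(n)>0$ we get
\begin{align*}
J(u)&\ge c\int_\Omega\Big(d^2|\nabla U|^2-\frac{(n-1)^2}4U^2\Big)dV\\
&=c\int_\Omega\Big(d\,|\nabla v|^2+\frac{n-1}2\nabla d\cdot\nabla v^2\Big)dx\\
&\ge c\int_\Omega\Big(d\,|\nabla v|^2+\frac12\nabla d\cdot\nabla v^2\Big)dx=c\,Q_{1,0}(d^{1/2}v),
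\end{align*}
where we used \eqref{superh}. For $s=1$, Lemma \ref{remainder} extends to $\mathrm{Lip}_c(\Omega)$ by mollification. This completes the proof.
\end{proof}

\section{Rearrangement}

We first consider sets of large measure, which correspond to small values of the function.

\begin{lemma}\label{small}
Let $v\in\mathrm{Lip}_c(\Omega)$, $\E(v)\le A$ and $U=d^{\frac{n-1}2}v$. If $\Phi\ge0$ is nondecreasing and satisfies the first condition in \eqref{cond}, then
\[
\int_{\{|U|\le1\}}\Phi(|U|)\,dV\le C(n,A,\Phi).
\]
\end{lemma}

\begin{proof}
Let $V(E)=t\ge1$ and $f_j(y)=\int_EK_j(x,y)dV(x)$. By \eqref{Kj},
\[
f_j\lesssim N^{-j/2}\min(N^j,t),\qquad\int f_j\,dV\lesssim N^{-j/2}t.
\]
Integrate Lemma \ref{potential} over $E$, apply \eqref{HL}, and take the supremum over $E$. This gives
\[
\sqrt t\,U^*(t)\lesssim\sum_{j\ge0}(tN^{-j})^{1/2}h^{**}\big(\max(tN^{-j},1)\big)
\lesssim h^{**}(1)+\int_1^th^{**}(r)\frac{dr}{\sqrt r}.
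\]
We have $h^{**}(1)+\|h^{**}\|_2\lesssim\sqrt A$. Substituting $r=e^\tau$, we find a nondecreasing, locally absolutely continuous $g\ge1$ on $[0,\infty)$ with
\begin{equation}\label{major}
\sqrt t\,U^*(t)\le g(\ln t)\quad(t\ge1),\qquad g(0)+\|g'\|_2\le C.
\end{equation}

For $l\ge0$ let $m(l)=V(|U|>e^{-l})$. If $m(l)>1$, let $t\uparrow m(l)$ in \eqref{major}. We get
\[
e^{-l}m(l)^{1/2}\le g(\ln m(l))\le Cm(l)^{1/4},
\]
and so $\ln m(l)\le C_1(1+l)$. In all cases, therefore, $m(l)\le e^{2l}\tilde g(l)^2$, where $\tilde g(l)=g(C_1(1+l))$. Again $\tilde g(0)+\|\tilde g'\|_2\le C$.

Put $\psi(l)=e^{2l}\Phi(e^{1-l})$. The hypothesis gives $\Phi(0)=0$ and $\int_l^\infty\psi\le C/(1+l)$ for $l\ge0$. This is Muckenhoupt's condition \cite{mu} for the weighted Hardy inequality. Since $\Phi(t)\le\int_t^{et}\Phi(r)\frac{dr}r$, Fubini's theorem yields
\[
\int_{\{|U|\le1\}}\Phi(|U|)dV\le\int_0^\infty\psi\,\tilde g^2dl
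\le C\tilde g(0)^2+C\int_0^\infty\frac{\tilde g\,\tilde g'}{1+l}dl.
\]
The last integral is bounded by the inequalities of Cauchy-Schwarz and Hardy.
\end{proof}

For sets of small measure we use the Green function. The counting of level sets below follows Adams \cite{ad}, but we need neither a square root of the operator nor O'Neil's lemma.

\begin{lemma}\label{large}
Let $Q$ be as in \eqref{Q}, $u\in C_0^\infty(\Omega)$ and $Q(u)\le1$. Then
\[
\int_0^1\big(te^{\beta_0u^*(t)^2}\big)^\theta\frac{dt}t\lesssim\frac1\theta,\qquad0<\theta\le1.
\]
\end{lemma}

\begin{proof}
If $w_y(x)>\lambda>0$, then $d(x)\approx d(y)$ and $|x-y|<d(y)e^{-\lambda/\gamma}$. So in either variable the set $\{w_y(x)>\lambda\}$ has $V$-measure $\lesssim e^{-\beta_0\lambda}$. Hence there is $C_0>0$ such that the mean of $w_y(x)+C$, in either variable, over any set of measure $t\le1$ is at most $\tau/\beta_0$, where $\tau=C_0+\ln(1/t)$. Define $Y(\tau)=\sqrt{\beta_0}\,u^*(t)$.

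Let $C_0\le\tau_1\le\tau_2$ correspond to $t_1\ge t_2$. Choose sets $E_i$ with $V(E_i)=t_i$ and $|u|\ge u^*(t_i)$ on $E_i$. Apply Lemma \ref{green} to $f=\operatorname{sgn}(u)\sum_{i=1}^2a_it_i^{-1}\mathbf 1_{E_i}$, where $a_i\ge0$. In the cross terms take the mean over $E_1$ first. We obtain
\begin{equation}\label{two}
\big(a_1Y(\tau_1)+a_2Y(\tau_2)\big)^2\le a_1^2\tau_1+2a_1a_2\tau_1+a_2^2\tau_2.
\end{equation}
In particular $Y(\tau)^2\le\tau$.

For $\lambda>0$ let $S_\lambda=\{\tau\ge C_0:\tau-Y(\tau)^2\le\lambda\}$. Suppose that $\tau_1,\tau_2\in S_\lambda$ and $8\lambda\le\tau_1\le\tau_2$. With $a_i=\tau_i^{-1/2}$, \eqref{two} gives
\[
4(1-\lambda/\tau_1)\le2+2\sqrt{\tau_1/\tau_2}.
\]
Thus $\tau_1/\tau_2\ge1-4\lambda/\tau_1\ge1/2$, and so $\tau_2-\tau_1\le8\lambda$. Hence $|S_\lambda|\le16\lambda$, and
\[
\int_{C_0}^\infty e^{\theta(Y^2-\tau)}d\tau=\theta\int_0^\infty|S_\lambda|e^{-\theta\lambda}d\lambda\le\frac{16}\theta.\qedhere
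\]
\end{proof}

For $J$ we replace the Green function by a truncation, in the spirit of Lam and Lu \cite{ll}. We use Moser's lemma \cite{mo}: if $Z$ is nondecreasing and locally absolutely continuous, $Z(0)=0$ and $\int_0^\infty(Z')^n\le1$, then
\begin{equation}\label{moser}
\int_0^\infty e^{\theta(Z(\xi)^{n'}-\xi)}d\xi\le\frac{C_n}\theta,\qquad\theta>0.
\end{equation}
Moser's statement is the case $\theta=1$. The general case follows by applying it to $\theta^{1/n'}Z(\xi/\theta)$.

\begin{lemma}\label{largen}
If $u\in\mathrm{Lip}_c(\Omega)$ and $J(u)\le1$, then
\[
\int_0^1\big(te^{\beta_nu^*(t)^{n'}}\big)^\theta\frac{dt}t\lesssim\frac1\theta,\qquad0<\theta\le1.
\]
\end{lemma}

\begin{proof}
We may assume $u\ge0$. Let $m\in(0,1)$ be a small number depending only on $n$. Put $\lambda=u^*(m)$ and $f=(u-\lambda)_+$. Since $V(u\ge\lambda)\ge m$, Lemmas \ref{JE} and \ref{Lp} give $J(\min(u,\lambda))\ge c_1\lambda^nm^{1/n'}$. Since $V(u>\lambda)\le m$,
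\begin{align}
\int|\nabla f|^ndx&=J(u)-J(\min(u,\lambda))+\Big(\frac{n-1}n\Big)^n\int_{\{u>\lambda\}}(u^n-\lambda^n)dV\notag\\
&\le1-c_2\lambda^n+2^n\int f^ndV.\label{trunc}
\end{align}
Here $c_2=c_1m^{1/n'}-2^nm$, which is positive for small $m$.

The isoperimetric constant of $\R^n$ is $S=\beta_n^{1/n'}$. Let $E\Subset\Omega$ have finite perimeter. The sharp Sobolev inequality in $BV$, applied to $d^{1-n}\mathbf 1_E$, gives
\[
\int_{\partial^*E}d^{1-n}d\mathcal H^{n-1}\ge P(V(E)),\qquad P(t)=St^{1/n'}-(n-1)t.
\]
For small $m$ the function $P$ is positive and increasing on $(0,m]$. Let $0<t_1<t_2\le m$ and $D=\{f^*(t_2)<f<f^*(t_1)\}$. The coarea formula and H\"older's inequality give
\[
P(t_1)\big(f^*(t_1)-f^*(t_2)\big)\le\int_Dd\,|\nabla f|\,dV\le(t_2-t_1)^{1/n'}\Big(\int_D|\nabla f|^ndx\Big)^{1/n}.
\]
As $d\,|\nabla f|$ is bounded and $V(D)\le t_2-t_1$, the function $f^*$ is locally Lipschitz on $(0,m]$. Letting $t_2\to t_1$ and integrating, we get $\int_0^m|P\,(f^*)'|^ndt\le\int|\nabla f|^ndx$.

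Put $W(\tau)=Sf^*(me^{-\tau})$, so that $W(0)=0$. Then
\begin{gather*}
\int|\nabla f|^ndx\ge\int_0^\infty(W')^n\big(1-Cm^{1/n}e^{-\tau/n}\big)d\tau,\\
\int f^ndV=\frac m{S^n}\int_0^\infty W^ne^{-\tau}d\tau\le\frac{mn^n}{S^n}\int_0^\infty(W')^ne^{-\tau}d\tau.
\end{gather*}
The last step is an integration by parts followed by H\"older's inequality. So for small $m$, which we now fix, \eqref{trunc} implies
\[
a^n+c_2\lambda^n\le1,\qquad\text{where}\quad a^n=\int_0^\infty(W')^n\big(1-\tfrac12e^{-\tau/n}\big)d\tau.
\]

Let $\xi(\tau)=\int_0^\tau(1-\frac12e^{-r/n})^{-1/(n-1)}dr$ and $Z(\xi)=W(\tau)/a$, with $Z=0$ if $a=0$. Then $\int(Z')^nd\xi\le1$, $d\tau\le d\xi$ and $\xi\le\tau+C$. By H\"older's inequality,
\[
Su^*(me^{-\tau})=aZ+S\lambda\le(a^n+c_2\lambda^n)^{1/n}\big(Z^{n'}+C\big)^{1/n'}.
\]
Hence $\beta_nu^*(me^{-\tau})^{n'}\le Z^{n'}+C$, and \eqref{moser} bounds the integral over $(0,m)$. On $(m,1)$ we have $u^*\le\lambda\le c_2^{-1/n}$.
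\end{proof}

\section{Proofs of main theorems}

\noindent\textbf{Proof of Theorem \ref{main}.}
\emph{Sufficiency.} Assume \eqref{cond}. Let $Q$ be as in \eqref{Q} and $Q(u)\le1$. Lemmas \ref{remainder} and \ref{small}, with $U=u$, bound the integral of $\Phi(|u|)$ over $\{|u|\le1\}$. By Lemma \ref{Lp}, $V(|u|>1)\le C_2$ for some $C_2\ge1$. Since $u^*$ is nonincreasing, Lemma \ref{large} with $\theta=1$ gives
\[
\int_{\{|u|>1\}}\Phi(|u|)dV\le C\int_0^{C_2}e^{\beta_0u^*(t)^2}dt\le CC_2\int_0^1e^{\beta_0u^*(t)^2}dt\le C'.
\]
None of these constants depends on $\Omega$.

\emph{Necessity of the condition at infinity.} Fix $x\in\Omega$ and let $\varepsilon\to0$. By \eqref{Lam},
\[
Q(w_x^\varepsilon)=(w_x*\eta_\varepsilon*\eta_\varepsilon)(x)+\Lambda_x(w_x^\varepsilon)\le\gamma\ln(1/\varepsilon)+C.
\]
Also $w_x^\varepsilon\ge\gamma\ln(1/\varepsilon)-C$ on $B(x,\varepsilon)$. So $u=(\gamma\ln(1/\varepsilon)+C)^{-1/2}w_x^\varepsilon$ satisfies $Q(u)\le1$, and on this ball
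\[
u\ge t_\varepsilon:=(\gamma\ln(1/\varepsilon)-3C)^{1/2}.
\]
If the supremum is finite, then $\varepsilon^n\Phi(t_\varepsilon)$ is bounded. Since $\varepsilon^{n}$ is a constant multiple of $e^{-\beta_0t_\varepsilon^2}$, the second condition in \eqref{cond} follows.

\emph{Reduction to the half-space.} Both $Q_k$ and $V$ are invariant under similarities. By \eqref{support} we may assume $B(e_n,1)\subset\Omega\subset\R^n_+$. Every compact subset of $\R^n_+$ then lies in $j\Omega$ for large $j$, and on it $\operatorname{dist}(x,\partial(j\Omega))\to x_n$ uniformly. So the supremum for $\Omega$ bounds $\int_{\R^n_+}\Phi(|u|)dV$ for all $u\in C_0^\infty(\R^n_+)$ with $Q_k(u)<1$ on $\R^n_+$. For the same reason, the optimality of the Hardy constant need only be proved on $\R^n_+$.

\emph{Necessity of the condition at zero.} Let $\Omega=\R^n_+$ and $s=n/2$. The one-dimensional Hardy inequality $H_\sigma\int|\varphi'|^2t^{-2\sigma}dt\ge H_{\sigma+1}\int\varphi^2t^{-2\sigma-2}dt$ gives
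\begin{equation}\label{iter}
H_{s-k}\int x_n^{2k}|D^ku|^2dV\ge H_s\int u^2dV.
\end{equation}
In other words $Q_k\le Q_0$.

Fix $0\le\zeta\in C_0^\infty(\R^{n-1})$ with $\zeta=1$ on the unit ball. Fix a smooth nondecreasing $\phi$ with $\phi=0$ on $(-\infty,1/2]$ and $\phi=1$ on $[1,\infty)$. For $L\ge1$ and $L'\ge4L$ put
\begin{gather*}
\psi(r)=\phi(r/L)-\phi(r/L'),\qquad g=\sqrt L\,\psi,\\
f(t)=t^{s-1/2}g(\ln(1/t)),\qquad u(x)=\zeta(x')f(x_n).
\end{gather*}
The functions $g'$ and $e^{-r}g$ are bounded in every $H^j(\R)$, uniformly in $L$ and $L'$. We have
\[
|\xi|^{2s}\le|\xi_n|^{2s}+C|\xi'|^2|\xi_n|^{2s-2}+C|\xi'|^{2s},\qquad\xi\in\R^n.
\]
For real $\xi$ we have $M_s(\xi)-H_s\lesssim\xi^2(1+\xi^2)^{s-1}$ and $M_{s-1}(\xi)\lesssim(1+\xi^2)^{s-1}$. Lemma \ref{mellin} therefore gives
\[
Q_k(u)\le Q_0(u)\lesssim\Big([f]_s^2-H_s\int_0^\infty\frac{f^2}{t^{2s}}dt\Big)+[f]_{s-1}^2+\|f\|_2^2\lesssim1.
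\]
Choose $c>0$, independent of $L$ and $L'$, so that $Q_k(cu)<1$. Since $\psi=1$ on $[L,L'/2]$,
\[
\int\Phi(cu)\,dV\gtrsim\int_L^{L'/2}\Phi\big(c\sqrt Le^{-(n-1)r/2}\big)e^{(n-1)r}dr.
\]
As $L'\to\infty$, the right side tends to
\[
\frac{2c^2L}{n-1}\int_0^{t_L}\frac{\Phi(t)}{t^3}dt,\qquad t_L=c\sqrt Le^{-(n-1)L/2}.
\]
The number $t_L$ takes all small positive values, and $\ln(1/t_L)\approx L$ for large $L$. This proves the first condition in \eqref{cond}.

Finally, $\int u^2dV\to\infty$ as $L'\to\infty$, while $Q_k(u)$ stays bounded. By \eqref{iter}, any larger Hardy constant makes the form negative on $u$ for large $L'$. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{four}.}
Apply Theorem \ref{main} with $n=4$ and $k=1,0$. For $\beta>0$ and $a\ge0$, the function $(e^{\beta t^2}-1)\ln^{-a}(e+1/t)$ is nondecreasing. It satisfies \eqref{cond} exactly when $\beta\le32\pi^2$ and $a\ge2$. If a Hardy constant is increased, then all multiples of some $u\ne0$ satisfy the constraint, and the inequality fails. \qed

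\medskip

\noindent\textbf{Proof of Theorem \ref{hyp}.}
Use the half-space model and write $A=-\Delta_{\mathbb H}$. We have $A(A-2)=x_4^4\Delta^2$ and $\int Au\cdot u\,dV=\int x_4^2|\nabla u|^2dV$. So the left side of \eqref{alpha} equals
\[
Q(u)=\int|\Delta u|^2dx-\Big(\frac14-\alpha\Big)\int x_4^2|\nabla u|^2dV-\frac{9\alpha}4\int u^2dV.
\]
For $\alpha=0$ this is $Q_1(u)$. Since $A\ge9/4$, the spectral theorem gives
\[
\min(1,1+4\alpha/9)\,Q_1\le Q\le\max(1,1+4\alpha/9)\,Q_1.
\]
Thus $Q$ is of the form \eqref{Q}. The sufficiency of \eqref{cond} and the necessity of the condition at infinity were proved above for all such forms. As $Q\lesssim Q_1$, the condition at zero follows from the same test functions with a smaller $c$. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{first}.}
Assume \eqref{condn} and $J(u)\le1$. The function $t\mapsto\Phi(t^{2/n})$ satisfies the first condition in \eqref{cond}. So Lemmas \ref{JE} and \ref{small}, with $U=|u|^{n/2}$, bound the integral over $\{|u|\le1\}$. Lemmas \ref{Lp} and \ref{largen} bound the integral over $\{|u|>1\}$ as before.

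Conversely, fix a ball $B(x_0,R)\Subset\Omega$. For $t>0$, Moser's function
\[
u(x)=t\min\Big(1,\frac n{\beta_nt^{n'}}\ln_+\frac R{|x-x_0|}\Big)
\]
satisfies $J(u)\le\int|\nabla u|^ndx=1$. It equals $t$ on a ball of radius $Re^{-\beta_nt^{n'}/n}$. This gives the second condition in \eqref{condn}.

For the first condition we may again take $\Omega=\R^n_+$. With $\zeta$ and $\psi$ as above, let
\[
v=L^{1/n}\zeta(x')\psi(\ln(1/x_n)),\qquad u=x_n^{1/n'}v.
\]
Then $\nabla u=X+Y$, where $X=\frac1{n'}x_n^{-1/n}ve_n$ and $Y=x_n^{1/n'}\nabla v$. We use
\[
|X+Y|^n-|X|^n-n|X|^{n-2}X\cdot Y\lesssim|X|^{n-2}|Y|^2+|Y|^n.
\]
Here $|X|^n$ is the Hardy term. The term $|X|^{n-2}X\cdot Y$ is a multiple of $\partial_n(v^n)$, so its integral is zero. Hence
\[
J(u)\lesssim\int\big(x_nv^{n-2}|\nabla v|^2+x_n^{n-1}|\nabla v|^n\big)dx\lesssim L\int\big(|\psi'|^2+|\psi'|^n\big)dr+Le^{-L}\lesssim1.
\]
Test with $cu$ for a small fixed $c$ and let $L'\to\infty$. We find that $L\int_0^{t_L}\Phi(t)t^{-n-1}dt$ is bounded, where $t_L=cL^{1/n}e^{-L/n'}$. This is the first condition in \eqref{condn}. \qed

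\medskip

\noindent\textbf{Proof of Theorem \ref{bounded}.}
Let $T=|\Omega|\max(1,|B(0,1)|^{-1})$. Then $|\Omega|\le T$ and $d^n\le T$, so $dx\le T\,dV$. The rearrangement $u^\#$ with respect to Lebesgue measure therefore satisfies $u^\#(Tt)\le u^*(t)$. By the Hardy-Littlewood inequality,
\[
\int_\Omega\frac{e^{\theta\beta_0u^2}}{|x-x_0|^{n(1-\theta)}}dx\lesssim\int_0^Te^{\theta\beta_0u^\#(t)^2}t^{\theta-1}dt\le T^\theta\int_0^1\big(te^{\beta_0u^*(t)^2}\big)^\theta\frac{dt}t.
\]
Lemma \ref{large} gives the first inequality. The second follows in the same way from Lemma \ref{largen}. \qed

\begin{thebibliography}{99}

\bibitem{ad} D. R. Adams, A sharp inequality of J. Moser for higher order derivatives, Ann. of Math. 128 (1988), 385--398.

\bibitem{bh} M. Bhowmik, Sharp Adams type inequalities for the fractional Laplace-Beltrami operator on noncompact symmetric spaces, arXiv:2106.08794.

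\bibitem{da} E. B. Davies, Some norm bounds and quadratic form inequalities for Schr\"odinger operators II, J. Operator Theory 12 (1984), 177--196.

\bibitem{dgll} A. X. Do, D. Ganguly, N. Lam, G. Lu, Optimal AB-program for Poincar\'e-Sobolev and logarithmic Sobolev inequalities on hyperbolic spaces, arXiv:2611.01161.

\bibitem{fly} J. Flynn, G. Lu, Q. Yang, Sharp Hardy-Sobolev-Maz'ya, Adams and Hardy-Adams inequalities on quaternionic hyperbolic spaces and the Cayley hyperbolic plane, arXiv:2106.06055.

\bibitem{fl} R. L. Frank, M. Loss, Hardy-Sobolev-Maz'ya inequalities for arbitrary domains, J. Math. Pures Appl. 97 (2012), 39--54.

\bibitem{gt} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, Berlin, 2001.

\bibitem{imn} S. Ibrahim, N. Masmoudi, K. Nakanishi, Trudinger-Moser inequality on the whole plane with the exact growth condition, J. Eur. Math. Soc. 17 (2015), 819--835.

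\bibitem{ll} N. Lam, G. Lu, A new approach to sharp Moser-Trudinger and Adams type inequalities: a rearrangement-free argument, J. Differential Equations 255 (2013), 298--325.

\bibitem{lly1} J. Li, G. Lu, Q. Yang, Fourier analysis and optimal Hardy-Adams inequalities on hyperbolic spaces of any even dimension, Adv. Math. 333 (2018), 350--385.

\bibitem{lly2} J. Li, G. Lu, Q. Yang, Sharp Adams and Hardy-Adams inequalities of any fractional order on hyperbolic spaces of all dimensions, Trans. Amer. Math. Soc. 373 (2020), 3483--3513.

\bibitem{llwy} X. Liang, G. Lu, X. Wang, Q. Yang, Sharp Hardy-Trudinger-Moser inequalities in any $N$-dimensional hyperbolic spaces, Nonlinear Anal. 199 (2020), 112031.

\bibitem{ls} M. Loss, C. Sloane, Hardy inequalities for fractional integrals on general domains, J. Funct. Anal. 259 (2010), 1369--1379.

\bibitem{ly1} G. Lu, Q. Yang, A sharp Trudinger-Moser inequality on any bounded and convex planar domain, Calc. Var. Partial Differential Equations 55 (2016), Art. 153.

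\bibitem{ly2} G. Lu, Q. Yang, Sharp Hardy-Adams inequalities for bi-Laplacian on hyperbolic space of dimension four, Adv. Math. 319 (2017), 567--598.

\bibitem{ly3} G. Lu, Q. Yang, Sharp Hardy-Sobolev-Maz'ya, Adams and Hardy-Adams inequalities on the Siegel domains and complex hyperbolic spaces, arXiv:2106.02103.

\bibitem{ma} L. Martinazzi, Fractional Adams-Moser-Trudinger type inequalities, Nonlinear Anal. 127 (2015), 263--278.

\bibitem{mo} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{mu} B. Muckenhoupt, Hardy's inequality with weights, Studia Math. 44 (1972), 31--38.

\bibitem{ng} V. H. Nguyen, The sharp Hardy-Moser-Trudinger inequality in dimension $n$, arXiv:1909.12587.

\bibitem{ow} M. P. Owen, The Hardy-Rellich inequality for polyharmonic operators, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 825--839.

\bibitem{tr} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, J. Math. Mech. 17 (1967), 473--483.

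\bibitem{wy} G. Wang, D. Ye, A Hardy-Moser-Trudinger inequality, Adv. Math. 230 (2012), 294--320.

\end{thebibliography}

\end{document}
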